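\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\e}{\ensuremath{\epsilon}}
\newcommand{\R}{\ensuremath{\mathcal{R}}}
\newcommand{\F}{\ensuremath{\mathcal{F}}}
\newcommand{\halve}{\textsf{halve}}
\newcommand{\push}{\textsf{push}}
\newcommand{\flush}{\textsf{flush}}
\newcommand{\sample}{\textsf{sample}}

\begin{document}

\begin{center}
{\huge Deterministic Sampling in Geometric} \\[4pt]
{\huge Data Streams by Halving Alone} \\[8pt]
{\large Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
Bagchi, Chaudhary, Eppstein, and Goodrich showed that an
\e-approximation of size $O(\e^{-2}\lg\e^{-1})$ can be maintained
deterministically over a geometric stream of unknown length, in
polylogarithmic space and time when \e\ is inverse-polylogarithmic.
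We give a short proof from first principles. The textbook
construction, which halves the point set until it is small, already
runs in one pass if each halving is done block by block. A single
greedy step then serves both to absorb new points and to produce the
sample, and a single telescoping sum bounds the error. No point ever
receives a weight, and no static approximation algorithm is called.
We also give a short proof of the accompanying lower bound for range
counting.
\end{abstract}

%=====================================================================
\section{Introduction}

A long stream of points cannot be stored, but a small sample can often
stand in for it. The sample is an \e-approximation if every range in
a given family, such as halfspaces or balls, contains the same
fraction of the sample as of the stream, up to an error of \e. Random
samples have this property with high probability~\cite{vc}. Bagchi,
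Chaudhary, Eppstein, and Goodrich~\cite{bceg} proved that it can be
had with certainty, in one pass and with little memory. Our aim is to
prove their theorem as simply as we can.

\subsection{Related Work on Streaming Samples}

The existence of small \e-approximations can be proved by repeatedly
discarding one color class of a low-discrepancy coloring~\cite{mww}.
Matou\v{s}ek~\cite{matousek} and Chazelle and Matou\v{s}ek~\cite{cm}
obtained linear-time static algorithms from this idea. A first stage
merges and halves sets of slowly growing size, and a second stage
shrinks the one set that remains; see also Phillips~\cite{phillips}.

The proof in~\cite{bceg} is built on top of the static algorithm. It
keeps approximations of dyadic intervals of the stream, with errors
that form a convergent series. To produce a sample it weights their
points, merges them, and calls a weighted version of the static
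algorithm. Suri, T\'oth, and Zhou~\cite{stz} and Agarwal et
al.~\cite{mergeable} give further merge-and-reduce summaries for
range counting.

The closest work to ours uses a chain of buffers, each of which passes
half of its points to the next when it fills. Such chains go back to
the quantile algorithms of Munro and Paterson~\cite{mp} and Manku,
Rajagopalan, and Lindsay~\cite{mrl}, and Karnin, Lang, and
Liberty~\cite{kll} call the buffers \emph{compactors}. Karnin and
Liberty~\cite{kl} apply them to any family of low discrepancy, and
theirs is the simplest streaming argument we know of. It takes the
colorings as given and ends with a weighted summary whose size grows
with the stream. To deduce the theorem of~\cite{bceg} from it, one
must add a coloring algorithm and then a reduction from the weighted
summary to a small unweighted sample, with a separate error analysis.
The streaming form of Compress, due to Shetty, Dwivedi, and
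Mackey~\cite{compress}, does return unweighted samples, but for stream
lengths $n$ that are powers of four and with memory of order $\sqrt n$.

\subsection{Our Results}

We prove the theorem of~\cite{bceg} using only a halving step. The
point is to analyze the \emph{whole sequence} that passes through a
buffer, including a last, incomplete block, rather than the contents
of the buffers at a given moment. Each such sequence is half of the
one before it, so the error telescopes just as in the existence proof.
The first sequence that is short enough is the sample, and we obtain
it by flushing the buffers below it. This removes the weights, the
merge and reduce rules, the static algorithm, and the final weighted
reduction. What is left is two short lemmas and a three-line algorithm
(Theorem~\ref{th:main}).

The ingredients are not new. The greedy halving is a multiplicative
form of Spencer's balancing strategy~\cite{spencer}. The buffers are
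compactors, and their growing sizes follow the convergent series
of~\cite{bceg}. Flushing from the bottom up is akin to the bit-by-bit
rounding of Lov\'asz, Spencer, and Vesztergombi~\cite{lsv}. Our
contribution is the arrangement that makes one operation and one
estimate suffice.

The bounds in Theorem~\ref{th:main} are at least as good as those that
the argument of~\cite{bceg} yields. The closing formula of that
preprint is smaller because it leaves out one cost, and we treat it
separately in Section~\ref{sec:sharper}.

%=====================================================================
\section{Preliminaries on \e-Approximations and Halving}

Let \R\ be a family of subsets, called \emph{ranges}, of a ground set.
For a finite sequence $B$ of points, the sets $B\cap R$ with $R\in\R$
are the \emph{traces} on $B$. Repeated points are counted with
multiplicity. As in~\cite{bceg,matousek}, we assume a \emph{subsystem
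oracle} of constant dimension $d\ge1$: any $m$ points have $O(m^d)$
traces, and the oracle lists them in $O(m^{d+1})$ time. A point or a
number occupies $O(1)$ words, and arithmetic has unit cost. Implied
constants depend only on the range space and on a fixed parameter
$c>0$.

A nonempty subsequence $A$ of $X$ is an \emph{\e-approximation} of $X$
if
\[
\left|\frac{|A\cap R|}{|A|}-\frac{|X\cap R|}{|X|}\right|\le\e
\qquad\text{for all }R\in\R.
\]
We may assume $0<\e\le 1/2$. All errors will be expressed through the
function
\[
\delta(m)=\sqrt{\frac{1+\ln m}{m}}\qquad(m\ge1).
\]
Note that $\delta$ decreases from $\delta(1)=1$, that $m\delta(m)$
increases, and that
\begin{equation}\label{eq:submult}
\delta(xy)\le\delta(x)\,\delta(y)\qquad(x,y\ge1),
\end{equation}
because $1+\ln xy\le(1+\ln x)(1+\ln y)$.

\begin{lemma}[Halving Step]\label{lm:halve}
There are a constant $C$ and a deterministic procedure \halve\ that,
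given a sequence $B$ of $m\ge 1$ points, returns in $O(m^{d+1})$ time a
subsequence $H$ of $\lfloor m/2\rfloor$ points such that
\[
\bigl|\,2|H\cap R|-|B\cap R|\,\bigr|\le C\,m\,\delta(m)
\qquad\text{for all }R\in\R.
\]
\end{lemma}

\begin{proof}
Let \F\ consist of the traces on $B$ and their complements in $B$.
Give each $S\in\F$ a score of $1$, and let $\lambda=\delta(m)/2$.
Split $B$ into pairs, discarding one point if $m$ is odd, and take the
pairs in turn. Name the points of the current pair $p$ and $q$ so that
the sets containing $p$ have no more total score than those containing
$q$. Keep $p$, discard $q$, and multiply the score of each $S$ by
$1+\lambda(\mathbf 1_S(p)-\mathbf 1_S(q))$. This takes
$O(|\F|)=O(m^d)$ time per pair.

By the choice of $p$ the total score never increases, so every final
score is at most $|\F|$. Let $D(S)$ be the sum of
$\mathbf 1_S(p)-\mathbf 1_S(q)$ over all pairs. Since
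$\ln(1+x)\ge x-x^2$ for $|x|\le1/2$, taking logarithms gives
$\lambda D(S)-\lambda^2m\le\ln|\F|$. As
$\ln|\F|=O(1+\ln m)=O(m\delta(m)^2)$, we get
\[
D(S)\le\lambda m+\frac{\ln|\F|}{\lambda}=O(m\delta(m)).
\]
The same bound holds for $D(B\setminus S)=-D(S)$. Finally,
$D(B\cap R)$ differs from $2|H\cap R|-|B\cap R|$ by at most
$1\le m\delta(m)$.
\end{proof}

%=====================================================================
\section{An Extension to Halving in Blocks}

Let $X$ be a sequence of $n$ points. Fix an even integer $M\ge2$, and
define the block sizes
\[
b_k=r_kM,\qquad\text{where } r_k=\lceil(k+1)^{2+2c}\rceil
\quad(k\ge0).
\]
Let $X_0=X$. To form $X_{k+1}$, cut $X_k$ from left to right into
blocks of $b_k$ points, the last possibly shorter, and apply \halve\ to
each block. Only the last block can have odd length, so
$|X_k|=\lfloor n_k\rfloor$, where $n_k=n/2^k$. Let $K\ge0$ be the
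least integer with $n_K<M$.

\begin{lemma}\label{lm:blocks}
$X_K$ has fewer than $M$ points and is an
$O(\delta(M))$-approximation of $X$.
\end{lemma}

\begin{proof}
If $K=0$ there is nothing to prove. Otherwise $n_k\ge2^{K-1-k}M$ for
all $k<K$. Fix a range $R$ and put $f_k=|X_k\cap R|/n_k$. The
sequence $X_k$ has at most $n_k/b_k$ full blocks, and at most one
short block, whose length is at most $n_k$. Adding up
Lemma~\ref{lm:halve} over these blocks gives
\[
|f_{k+1}-f_k|
=\frac{\bigl|\,2|X_{k+1}\cap R|-|X_k\cap R|\,\bigr|}{n_k}
\le C\bigl(\delta(b_k)+\delta(n_k)\bigr).
\]
Summing over $k<K$ and using~\eqref{eq:submult},
\[
|f_K-f_0|\le C\,\delta(M)\sum_{j\ge0}
\bigl(\delta(r_j)+\delta(2^j)\bigr)=O(\delta(M)).
\]
The series converges because its terms are
$O(j^{-1-c}\sqrt{\ln j}\,)$ for $j\ge2$. Now $f_0=|X\cap R|/|X|$,
while $f_K$ differs from $|X_K\cap R|/|X_K|$ by at most
$1-\lfloor n_K\rfloor/n_K<1/n_K\le2/M\le2\delta(M)$.
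\end{proof}

From now on we fix $M=\Theta(\e^{-2}\lg\e^{-1})$ large enough that
$X_K$ is an $(\e/2)$-approximation of $X$.

%=====================================================================
\section{Computing \e-Approximations in One Pass}

Let $X=(x_1,\dots,x_n)$ be the part of the stream seen so far. In the
resource bounds we take $n\ge2$ and write $s=M\lg^{2+2c}n$.

\begin{theorem}\label{th:main}
There is a deterministic one-pass algorithm that is not told $n$ and
that holds, after every arrival, an \e-approximation of $X$ with fewer
than $M=O(\e^{-2}\lg\e^{-1})$ points. It stores
\[
O(s\lg n)=O(\e^{-2}\lg\e^{-1}\cdot\lg^{3+2c}n)
\]
points. An arrival takes $O(s^{d+1}\lg n)$ time and $O(s^{d+1})$
scratch space in the worst case, and
$O(M^d/\e)=O(\e^{-2d-1}\lg^d\e^{-1})$ amortized time.
\end{theorem}

The block sizes do not depend on $n$, so all the sequences $X_k$ can
be formed at once as the stream goes by. Level $k$ needs only a buffer
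$B_k$, initially empty, for its current block.
Figure~\ref{fig:alg} gives the algorithm.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.94\textwidth}
\small
\begin{tabbing}
$\push(k,x)$:\quad\=\kill
$\push(k,x)$: \> Append $x$ to $B_k$. If $|B_k|=b_k$, call
$\flush(k)$.\\[3pt]
$\flush(k)$: \> Empty $B_k$, \halve\ what it held, and \push\ the kept
points to level $k+1$.\\[3pt]
$\sample()$: \> On a copy of the buffers, call
$\flush(0),\dots,\flush(K-1)$; return $B_K$.
\end{tabbing}
\end{minipage}}
\caption{Each arrival $x_n$ is handled by $\push(0,x_n)$. Flushing an
empty buffer does nothing.}
\label{fig:alg}
\end{figure}

We call $\sample()$ after the first arrival, and again whenever $n$ has
grown by a factor of at least $1+\e/2$ since the previous call. In
between we retain the last result.

\paragraph{Correctness, Space, and Time.}
Consider $n$ arrivals followed by a call to $\sample()$. Earlier calls
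acted on copies and can be ignored. By induction on $k\le K$, the
points pushed to level $k$ form exactly $X_k$. Indeed, a level $k<K$
is flushed after every $b_k$ points, and once more after all lower
levels have been emptied, which is the definition of $X_{k+1}$. Level
$K$ receives fewer than $M\le b_K$ points and is never flushed. So
$\sample()$ returns $X_K$, an $(\e/2)$-approximation. If the last call
was at time $t$, then the later arrivals have changed the fraction of
the stream in any range by at most $(n-t)/n\le\e/2$. The retained
sample is therefore an \e-approximation.

Only the levels $k\le K\le\lg n$ are used, and each holds at most
$b_k=O(s)$ points. Two flushes of level $k$ pass on at most
$b_k\le b_{k+1}$ points, which fill level $k+1$ at most once. By
induction, each level is flushed at most once per arrival and at most
twice per call to $\sample()$. With Lemma~\ref{lm:halve}, this gives
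the worst-case bounds.

Forming all of $X_1,\dots,X_K$ costs
\[
O\Bigl(\sum_k n_kb_k^d\Bigr)
=O\Bigl(nM^d\sum_k r_k^d\,2^{-k}\Bigr)=O(nM^d).
\]
This bounds the total cost of the first $n$ arrivals, and also the cost
of one call to $\sample()$ at time $n$. The times of the calls grow
geometrically and sum to $O(n/\e)$, so the amortized time is
$O(M^d/\e)$. This proves Theorem~\ref{th:main}. \qed

\subsection{The Exponent of the Logarithm}\label{sec:sharper}

The 2003 preprint~\cite{bceg} closes its analysis with the space and
time estimate
\begin{equation}\label{eq:printed}
O\bigl(\lg^{3+2c}n\cdot\e^{-2d-2}\lg\e^{-1}\cdot
(\lg\lg n+\lg\e^{-1})\bigr).
\end{equation}
This charges only the final weighted reduction, and it has
$\lg\e^{-1}$ where the static bound used there has $\lg^d\e^{-1}$. The
reductions on level $k$ of that algorithm run at accuracy about
$\e k^{-1-c}$, and near the top level the static bound charges each of
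them at least order $s^{d+1}$. Once these are counted, the argument
yields the worst-case bounds of Theorem~\ref{th:main}, with a slightly
larger $s$. Our number of stored points and our amortized time are
already below~\eqref{eq:printed}.

For completeness, we show that the exponent of $\lg n$ can be made
independent of $d$ in the worst case as well. Only the implementation
changes, and nothing else in the paper depends on this.

\begin{proposition}\label{pr:sharper}
The algorithm can be run in $O(s\lg n+M^d/\e)$ worst-case time per
arrival and $O(s\lg n+M^{d+1}\lg^{O(1)}M)$ total space.
\end{proposition}

The time is within~\eqref{eq:printed} for every \e. The space is
within~\eqref{eq:printed} when \e\ is inverse-polylogarithmic. For
arbitrary \e\ we obtain it only up to a factor $\lg^{O(1)}\e^{-1}$,
which comes from the oracle's workspace and which the argument
of~\cite{bceg} does not avoid either.

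\begin{proof}
\emph{Space.} Let $v$ be the VC-dimension, which is a constant since
$2^v=O(v^d)$. Call a subset $T$ of an $m$-point block
\emph{admissible} if $T\cap Z$ is a trace on $Z$ for every set $Z$ of
at most $v+1$ points of the block. All traces are admissible, and the
admissible sets shatter no $v+1$ points. By Sauer's
lemma~\cite{sauer}, such a family has at most
$\sum_{i\le v}\binom mi$ members, and the same holds on every prefix of
the block. A depth-first search along the prefixes thus lists the
admissible sets in $O(m)$ space and polynomial time, with oracle calls
of constant size. Use them in place of the traces in
Lemma~\ref{lm:halve}, which only increases $C$. For each pair, list
them afresh and recompute each score from the earlier choices. This
halves in $O(m)$ space and $O(m^a)$ time for a constant $a$.

Use this version on the levels $k>2a\lg M$, and the original one on the
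others. The scratch space of all levels together is then as claimed.
Let $\tau_k$ be $b_k^a$ on the high levels and $b_k^d$ on the low ones,
so that halving costs $O(\tau_k)$ per point on level $k$. On the high
levels $M^a\le2^{k/2}$, so $\sum_k\tau_k2^{-k}=O(M^d)$ still holds.

\emph{Time.} We do the work in the background, in the usual
way~\cite{ovl}. Put $L_k=2^kb_k$. Each nonempty level halves its full
blocks in order, keeping each block until it is finished. It is given
$O(1+\tau_k2^{-k})$ steps per arrival, enough to finish a block within
$L_k$ arrivals. These allowances sum to $O(M^d+\lg n)$.

We claim that level $k$ finishes its $j$th block by time $(j+3)L_k$.
This is clear for $k=0$. The $j$th block of level $k+1$ comes from the
first $\lceil2jb_{k+1}/b_k\rceil$ blocks of level $k$, so by induction
on $k$ it is present by time $jL_{k+1}+4L_k\le(j+2)L_{k+1}$. By
induction on $j$ its predecessor is finished by then too, and the claim
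follows. At time $n$, level $k$ has received at most $(n/L_k)b_k$
points and finished at least $n/L_k-4$ blocks, so it holds at most
$4b_k$ points.

While $n<M$ the stream is its own sample. Starting at time $t=M-1$,
which we may assume is at least $4/\e$, copy the buffers in
$O(s\lg n)$ steps and complete the construction of $X_K$ from the copy.
Spread this $O(tM^d)$ work over the next $\lfloor\e t/4\rfloor$
arrivals, then adopt the result and repeat. This costs $O(M^d/\e)$ per
arrival. The sample in use at time $n$ dates from a time at least
$(1-\e/2)n$, so it is an \e-approximation as before.
\end{proof}

%=====================================================================
\section{Applications}

Let $A$ be the current sample. For any range $R$, the number
$n|A\cap R|/|A|$ is within $\e n$ of the true count, which answers the
iceberg range queries of~\cite{bceg}.

\paragraph{\e-Nets.}
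An \emph{\e-net} must meet every range that contains at least $\e n$
points of the stream. The usual greedy rule extracts one. Take $A$ to
be an $(\e/2)$-approximation, so that every such range contains at
least an $\e/2$ fraction of $A$. List the traces on $A$ that are this
large, and repeatedly choose a point that lies in the most traces not
yet met. By averaging, each choice meets at least an $\e/2$ fraction of
them. There are $O(|A|^d)$ at the start, so $O(\e^{-1}\lg\e^{-1})$
points suffice.

\paragraph{Robust Statistics.}
The approximations in~\cite{bceg} to Tukey, simplicial, and regression
depth, the Theil--Sen estimator, and the least median of squares use
only the fact that $A$ is an \e-approximation for a suitable family of
ranges. Theorem~\ref{th:main} can be substituted in each of them
without change.

%=====================================================================
\section{A Lower Bound on Range Counting}

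The \emph{two-sided range} with corner $(p,q)$ is
$\{(x,y):x\ge p,\ y\ge q\}$. An algorithm is \emph{$f$-approximate},
for $f\ge1$, if it reports a value in $[l/f,lf]$ for a range that
contains $l$ points. It is shown in~\cite{bceg} that this requires
space $\Omega(n/f^2)$, by encoding data in a staircase of points. The
same idea has the following short form.

\begin{theorem}
A deterministic $f$-approximate algorithm for two-sided range counting
on $n$ points needs $n\lg n$ bits of memory. If it has to be correct
only on nonempty ranges, it still needs $r\lg n$ bits, where
$r=\lfloor(n-1)/\lfloor f^2\rfloor\rfloor$.
\end{theorem}

\begin{proof}
Let $I$ be an $n$-element subset of $\{1,\dots,n^2\}$, and present the
points $(i,-i)$ for $i\in I$. The range with corner $(j,-j)$ contains
one point if $j\in I$ and none otherwise. The answers therefore
determine $I$, so there are at least $\binom{n^2}{n}\ge n^n$ memory
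states.

For the second claim take $|I|=r$ and present each $(i,-i)$ exactly
$\lfloor f^2\rfloor$ times. Add the point $(n^2,0)$, and pad the stream
with copies of $(0,0)$. For $1\le j\le n^2$ the count is now $1$ if
$j\notin I$ and exceeds $f^2$ if $j\in I$. So the answer exceeds $f$
exactly when $j\in I$, and there are at least $\binom{n^2}{r}\ge n^r$
states.
\end{proof}

{\footnotesize\raggedright
}

\end{document}
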